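\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\K}{\mathsf{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Hereditary epimorphism surjectivity]{Hereditary epimorphism surjectivity in varieties of Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraschini and Wannenburg determined which subvarieties of the Kuznetsov--Ger\v{c}iu variety have surjective epimorphisms, and found that there the property passes to subvarieties. We determine, among \emph{all} varieties of Heyting algebras, those in which epimorphisms are surjective hereditarily. There are exactly two kinds of obstruction, which we call towers and nested ladders. All such varieties turn out to be locally finite. For varieties of width at most two, we show that epimorphism surjectivity is always hereditary, and so obtain a complete and effective classification. This fails in width three. Finally, we prove that epimorphism surjectivity is undecidable for finitely axiomatized varieties of Heyting algebras. Equivalently, the infinite Beth property of intermediate logics is undecidable.
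\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $f\colon A\to B$ between members of a variety $\K$ is an \emph{epimorphism} if any two homomorphisms from $B$ to a member of $\K$ that agree on $f[A]$ are equal. One says that $\K$ has the \emph{epimorphism surjectivity (ES) property} if its epimorphisms are onto, and we say that it has the \emph{hereditary ES property} if this is true of all its subvarieties. By a theorem of Blok and Hoogland \cite{BH06}, a variety of Heyting algebras has the ES property exactly when its logic has the \emph{infinite Beth property}: every set of variables that is defined implicitly is also defined explicitly.

Two neighbouring properties are well understood. Kreisel \cite{Kre60} proved that the finite Beth property holds in every intermediate logic. Maksimova \cite{Mak00} proved that only finitely many varieties of Heyting algebras have a strong form of the ES property, among them the variety of all Heyting algebras. For the recent general theory of these weak and strong forms, see \cite{CKM24,CKM25}.

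The ES property itself is harder to describe. G.~Bezhanishvili, Moraschini and Raftery \cite{BMR17} established it for all varieties of finite depth, and gave the first counterexample. Moraschini and Wannenburg \cite{MW20} found a continuum of counterexamples, including the varieties $\W_n$ of all algebras of width at most $n$, for $n\geq2$. They also characterized the ES property inside the Kuznetsov--Ger\v{c}iu variety $\mathsf{KG}$, which is generated by the finite sums of one-generated Heyting algebras and is a proper subvariety of $\W_2$. Inside $\mathsf{KG}$, the property is hereditary and implies local finiteness \cite[Thms.~8.5 and 9.4]{MW20}.

Here we remove the ambient variety. We prove that an arbitrary variety of Heyting algebras has the hereditary ES property if and only if it excludes certain algebras of width two, the duals of the \emph{towers}, and some \emph{nested ladder} embeds in none of its dual spaces (Theorem~\ref{main}). Neither condition can be dropped (Remark~\ref{indep}), and the first alone forces local finiteness (Proposition~\ref{tame}). A variety of width at most two has the ES property if and only if it excludes the towers (Corollary~\ref{width}). These results contain both the theorem on finite depth and the classification in $\mathsf{KG}$.

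One would also like such a criterion for the plain ES property in all varieties. We show that the property already ceases to be hereditary in width three (Theorem~\ref{three}). Moreover, although it is decidable in width two (Theorem~\ref{dec}), it is undecidable in general (Theorem~\ref{undec}), so that no effective criterion exists.

\section{Esakia duality}

In a poset, we write $[a,b]=\up a\cap\dn b$, and we call the sets $\up x$ \emph{cones}. A \emph{node} of a subset $D$ is an element of $D$ comparable with all elements of $D$. A poset has \emph{width at most} $n$ if no cone has an antichain of $n+1$ elements. It \emph{contains} a poset $P$ if $P$ order-embeds in it. A map $f$ between posets is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$ or, equivalently, if
\begin{equation}\label{pm}
f^{-1}[\dn t]=\dn f^{-1}(t)\quad\text{for all }t.
\end{equation}

We use the duality between Heyting algebras and Esakia spaces \cite{Esa19}, whose morphisms, the \emph{Esakia morphisms}, are the continuous p-morphisms. The space of prime filters of $A$ is denoted by $A_*$, the algebra of clopen upsets of $X$ by $X^*$, and the class of spaces $X$ with $X^*\in\K$ by $\K_*$. From now on $\K$ is a variety of Heyting algebras. A poset \emph{occurs in} $\K$ if some member of $\K_*$ contains it. The following facts are standard; see \cite{Esa19,CZ97} and, for (iv), \cite[Sec.~3.1]{Bez06}.

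\begin{Lemma}\label{facts}
Let $X$ be an Esakia space.
\begin{enumerate}[\normalfont(i)]
\item $\K_*$ is closed under closed upsets and images of Esakia morphisms.
\item The kernels of Esakia morphisms on $X$, called \emph{correct partitions}, correspond bijectively to the subalgebras of $X^*$: two points are related when no member of the subalgebra separates them. Their classes are closed and convex.
\item The sets $\up x$, $\dn x$ and $\max X$ are closed, and clopen subsets are Esakia spaces. Each point of a closed set lies above a minimal and below a maximal point of that set. A nonempty directed set has a supremum, to which it converges.
\item If $X^*$ is infinite and finitely generated, then $X$ has arbitrarily large finite upsets.
\item If $X^*$ is locally finite, then $X$ is the inverse limit of its finite quotients. In particular, each finite subposet of $X$ is contained in one of them.
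\end{enumerate}
\end{Lemma}

Let $T_k$ be the tree of binary words of length at most $k$, ordered by extension. Trees \emph{lift} along p-morphisms: if $f\colon Y\to X$ is a p-morphism, every copy of $T_k$ in $\up f(y)$ is the image of a copy in $\up y$. To see this, choose preimages from the root upwards.

\section{Epimorphism surjectivity}

A correct partition $R$ on $X\in\K_*$ is \emph{$\K$-monic} if two Esakia morphisms $f,g\colon Y\to X$ with $Y\in\K_*$ are equal whenever $\langle f(y),g(y)\rangle\in R$ for all $y$. A correct partition on a closed upset of $X$ that is included in a $\K$-monic partition is again $\K$-monic.

\begin{Lemma}[{\cite[Lem.~3.2]{MW20}}]
$\K$ has the ES property if and only if every $\K$-monic partition is an identity relation.
\end{Lemma}

Distinct points $x,y$ form a \emph{reducible pair} if, possibly after interchanging them, $\up x\sm\{x\}$ equals $\up y$ or $\up y\sm\{y\}$. These are the pairs collapsed by the $\alpha$- and $\beta$-reductions of de Jongh and Troelstra \cite{dJT66}; their relevance to epimorphisms goes back to \cite{BMR17}.

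By a \emph{bisimulation} we mean a reflexive symmetric relation $Q$ such that, whenever $x\mathrel Qy$ and $x\leq x'$, we have $x'\mathrel Qy'$ for some $y'\geq y$. Correct partitions are bisimulations. The \emph{support} of $Q$ is the set of points related to some other point, and $J(Q)$ is the downset that it generates in the domain of $Q$.

\begin{Lemma}\label{monic}
Let $R$ be a $\K$-monic partition on $X$, and let $a\leq b$ in $X$.
\begin{enumerate}[\normalfont(i)]
\item $R$ contains no reducible pair.
\item If $x\in J(R)$, then $\up x$ has two distinct related points. Hence $J(R)$ has no maximal element.
\item If $Q\subseteq R$ is a bisimulation on $\up a$ with support in $[a,b]$, then there is a correct partition $R'$ on $\up a$ with support in $[a,b]$ such that $Q\subseteq R'\subseteq R$.
\item If $b$ is a node of $J(R)\cap\up a$, then the union of $R\cap[a,b]^2$ with the identity is a bisimulation on $\up a$. If moreover $a<b$, then $\langle a,b\rangle\notin R$.
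\end{enumerate}
\end{Lemma}

\begin{proof}
(i): For $x,y$ as in the definition, $\up x\sm\{x\}=\up x\cap\up y$ is closed. So the map $\up x\to X$ that sends $x$ to $y$ and fixes the other points is an Esakia morphism. Compare it with the inclusion.

(ii): We may assume that $x$ is related to some $y\neq x$. If the quotient map $q$ were injective on $\up x$, then $(q|_{\up x})^{-1}\circ q\colon\up y\to X$ would be an Esakia morphism, pointwise related to the inclusion and different from it.

(iii): The $Q$-saturated clopen upsets of $\up a$ form a subalgebra. Let $R'$ be its partition, so that $Q\subseteq R'\subseteq R$. This subalgebra contains every clopen upset omitting $b$. Hence $x\mathrel{R'}y$ and $x\nleq b$ imply $x\leq y$. Then also $y\nleq b$, and $x=y$ by symmetry.

(iv): Let $x,y\in[a,b]$ be related and let $x\leq x'$. If $y\leq x'$, match $x'$ with itself. Otherwise take $y'\geq y$ related to $x'$. Then $x'\neq y'$, so both points are comparable with $b$, and $x'<b$ because $y\nleq x'$. By convexity, the smaller of $y'$ and $b$ is related to $x'$, as required. Finally, if $a<b$ were related, then $b$ would be maximal in $J(R')$ for the partition $R'$ given by (iii), contradicting (ii).
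\end{proof}

\section{Towers and nested ladders}

Let $S\subseteq\NN=\{1,2,\dots\}$. The \emph{tower} $Z_S$ consists of a greatest element $\top$ and of two-element antichains $\{p_i,q_i\}$ for $i\in\NN$, called \emph{levels}. Each point of a level lies below each point of every later level, with one exception:
\[
p_i\text{ and }p_{i+1}\text{ are incomparable when }i\in S.
\]
As the one-point compactification of the discrete set $Z_S\sm\{\top\}$, the tower is an Esakia space of width two. The infinite sums of the spaces $D_2$ and $X_2$ in \cite{MW20} are the towers for which $S$ contains no two consecutive numbers.

Let $P_{S,n}$ consist of the first $n$ levels of $Z_S$, and let $Z_{S,n}=P_{S,n}\cup\{\top\}$. These posets depend only on $S\cap\{1,\dots,n-1\}$. We say that $\K$ \emph{excludes towers} if $Z_S\notin\K_*$ for every $S$.

\begin{Lemma}\label{konig}
$\K$ excludes towers if and only if there is $n$ such that $Z_{S,n}\notin\K_*$ for every $S$.
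\end{Lemma}

\begin{proof}
Collapsing the levels after the $n$-th to $\top$ shows that $Z_S^*$ is the union of an increasing chain of subalgebras isomorphic to the $Z_{S,n}^*$. Thus $Z_S\in\K_*$ if and only if $Z_{S,n}\in\K_*$ for all $n$. Now apply K\"onig's lemma.
\end{proof}

Given finite bounded posets $M_1,\dots,M_r$, the \emph{ladder} $L(M_1,\dots,M_r)$ consists of the linear sum $M_1<\dots<M_r$ and a new chain $v_1<\dots<v_r$. The point $v_i$ lies below all of $M_j$ when $i\leq j$, and is incomparable with all of $M_j$ when $i>j$. The \emph{nested ladders} are defined by
\[
\Lambda_{n,0}=\text{a singleton},\qquad
\Lambda_{n,k+1}=L(\underbrace{\Lambda_{n,k},\dots,\Lambda_{n,k}}_{n}),\qquad
\Lambda_n=\Lambda_{n,n}.
\]
They are bounded, and $\Lambda_{n,k}$ embeds in $\Lambda_{n',k'}$ for $n\leq n'$ and $k\leq k'$. For $n\geq2$, the poset $\Lambda_n$ has both a chain and an antichain of $n+1$ elements.

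\section{Varieties of width two}

The arguments of this section develop those of \cite[Thm.~6.5 and Lem.~8.2]{MW20}. Suppose that a correct partition $R$ on $X$ is not $\K$-monic, where $\K\subseteq\W_2$. Then there are a rooted $Y\in\K_*$ and pointwise related Esakia morphisms $f,g\colon Y\to X$ that differ at the root. Call $\langle f(y),g(y)\rangle$ the \emph{label} of $y$. We use three observations.
\begin{enumerate}[(L1)]
\item No three labels are pairwise incomparable in $X\times X$.
\item If $y$ has label $\langle a,b\rangle$ and $a\leq a'$, then some point above $y$ has a label $\langle a',b'\rangle\in R$ with $b\leq b'$. The same holds with the coordinates interchanged.
\item Suppose that a class $C\subseteq f[Y]\cap g[Y]$ has exactly two maximal elements $a,b$, and that $\langle a,b\rangle$ is a label. Then $\langle b,a\rangle$ is a label, while $\langle a,a\rangle$ and $\langle b,b\rangle$ are not.
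\end{enumerate}
Only (L3) needs comment. The maximal points of $f^{-1}[C]=g^{-1}[C]$ have labels in $\{a,b\}^2$, and both $a$ and $b$ appear in each coordinate. By (L1), at most two of these four pairs are labels, and (L3) follows.

Define an Esakia morphism $h$ from $Z_S$ onto the chain $\NN\cup\{\infty\}$ by
\[
h(\top)=\infty,\qquad h(q_i)=i,\qquad
h(p_i)=\begin{cases}i&\text{if }i\in S,\\ i+1&\text{if }i\notin S.\end{cases}
\]
Its kernel $R_S$ is not the identity.

\begin{Lemma}\label{infS}
If $S$ is infinite, then $R_S$ is $\W_2$-monic.
\end{Lemma}

\begin{proof}
Suppose not, and take $f,g$ as above. Their images include all sufficiently high levels. Say that a label has \emph{rank} $j$ if one coordinate is $p_j$ and the other is $q_j$ or lies in level $j+1$. Every label with distinct coordinates has a rank.

A label of rank $j$ yields one of rank $j+1$. Indeed, if $j\in S$, its coordinates are $p_j$ and $q_j$, and we apply (L2) to $q_j<p_{j+1}$. If $j\notin S$, its coordinates are $p_j$ and a point $c$ of level $j+1$, and we apply (L2) to $p_j<c'$, where $c'$ is the other point of that level.

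Take a large $j\in S$. By (L3), both $\langle p_j,q_j\rangle$ and $\langle q_j,p_j\rangle$ are labels. If $j+1\in S$, the first yields the labels $\langle q_{j+1},p_{j+1}\rangle$ and $\langle q_{j+1},q_{j+1}\rangle$, contradicting (L3). If $j+1\notin S$, we obtain labels $\langle c,p_{j+1}\rangle$ and $\langle p_{j+1},d\rangle$ with $c,d>p_{j+1}$. In this case $q_{j+1}$ is alone in its class, so $\langle q_{j+1},q_{j+1}\rangle$ is a label too. These three labels contradict (L1).
\end{proof}

\begin{Theorem}\label{two}
If $\K\subseteq\W_2$ and $Z_S\in\K_*$ for some $S$, then $\K$ lacks the ES property.
\end{Theorem}

\begin{proof}
By Lemma~\ref{infS} we may assume that $S$ is finite and then, passing to an upset, that $S=\emptyset$. We may also assume that $R_\emptyset$ is not $\K$-monic; take $f,g$ as above. Write $x_i=p_{i-1}$ and $y_i=q_i$. The nontrivial classes are the chains $x_i<y_i$, and the only incomparable pairs are $y_i,x_{i+1}$. Put
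\[
u_i=\langle x_i,x_i\rangle,\qquad v_i=\langle x_i,y_i\rangle,\qquad w_i=\langle y_i,y_i\rangle.
\]
By symmetry, assume that the root has label $v_k$. A point labelled $v_i$ lies below points labelled $v_{i+1}$ and $w_i$. For $i\geq k+2$, the pair $\langle y_i,x_i\rangle$ is not a label, as it forms an antichain with $v_i$ and $w_{i-1}$. Since $x_i\in g[Y]$, it follows that $u_i$ is a label.

Let $r_0,r_1,\dots$ be the sequence of labels
\[
u_{k+2},\ w_{k+1},\ v_{k+2},\ u_{k+3},\ w_{k+2},\ v_{k+3},\ \dots
\]
Then $r_m<r_n$ if and only if $n\geq m+2$. Together with their limit $\langle\top,\top\rangle$, these labels form an Esakia space $H$.

A point $y$ labelled $r_n$ lies below a point labelled $r_{n+3}$, by (L2) and the previous paragraphs. It also lies below every point labelled $r_{n+2}$, because both are incomparable with a point labelled $r_{n+1}$ and $Y$ has width at most two. So the labelling maps the cone of a point labelled $r_0$ onto $\up r_0\subseteq H$, and is an Esakia morphism. As $\up r_0\sm\{r_0\}\cong H$, we conclude that $H\in\K_*$.

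The classes $\{r_{2i},r_{2i+1}\}$, together with the top, form a correct partition on $H$, whose quotient is a chain. It is $\W_2$-monic. Otherwise, for a new pair of morphisms, some $\langle r_{2i},r_{2i+1}\rangle$ would be a label. By (L2), this label yields $\langle r_{2i+2},r_{2i+3}\rangle$ and $\langle r_{2i+3},r_{2i+3}\rangle$. Iterating, we contradict (L3).
\end{proof}

\section{Varieties excluding towers}

A chain $z_0<\dots<z_N$ in a poset is \emph{bypassed} if, for every $i\leq N-3$, no element of $[z_{i+1},z_{i+2}]$ is a node of $[z_i,z_{i+3}]$. The next lemma produces towers without any assumption on width.

\begin{Lemma}\label{extract}
For every $n\geq1$ there is $N$ such that, if a finite poset $F$ has a bypassed chain $z_0<\dots<z_N$, then some $Z_{S,n}$ is a p-morphic image of an upset of $F$.
\end{Lemma}

\begin{proof}
Fix a bypassed chain $z_0<\dots<z_N$ in $F$. For a downset $D$, let $D^\circ=D\sm\max D$. An \emph{$i$-node} of $D$ is a node $e$ of $D\cap\up z_i$ with $e\geq z_{i+1}$. If $z_{i+3}\in D$, then such an $e$ is comparable with $z_{i+2}$ and cannot lie below it, so it is an $(i+1)$-node. Consequently,
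\begin{equation}\label{shift}
\text{if $i\leq j$ and $z_{j+2}\in D$, then every $i$-node of $D$ is a $j$-node of $D$.}
\end{equation}
A pair $(A,B)$ of downsets is a \emph{$j$-pair} if $z_j\in A\cap B\subseteq A^\circ\cap B^\circ$ and, for all $i\leq j$, no $i$-node of $A^\circ$ belongs to $B$.

\smallskip
\textbf{Claim (a).} Let $c\geq z_{j+2}$, let $d$ be the least $j$-node of $\dn c$, and let $w\geq z_j$ be incomparable with $d$. Then $(\dn c,\dn w)$ is a $j$-pair.

\emph{Proof of Claim (a).} The points $c$ and $w$ are incomparable. For $i\leq j$, an $i$-node of $(\dn c)^\circ$ is an $i$-node of $\dn c$, hence a $j$-node by \eqref{shift}. So it lies above $d$, and therefore not below $w$.

\smallskip
\textbf{Claim (b).} If a downset $D$ contains $z_{m+4}$ and has no $m$-node, then $D=A\cup B$ for some $m$-pair $(A,B)$.

\emph{Proof of Claim (b).} The set $D\cap\up z_m$ has at least two maximal points. For any one of them, say $b$, let $A_b=\dn(\max D\sm\{b\})$ and $B_b=\dn b$. Then $D=A_b\cup B_b$ and
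\[
z_m\in A_b\cap B_b\subseteq A_b^\circ\cap B_b^\circ,\qquad z_{m+3}\in D^\circ=A_b^\circ\cup B_b^\circ.
\]

Suppose first that $D^\circ$ has an $m$-node, and let $d$ be the least one. By \eqref{shift}, $d\geq z_{m+2}$. Since $d$ is not an $m$-node of $D$, we can choose $b$ incomparable with $d$, and then $d\in A_b^\circ$. Let $e$ be an $i$-node of $A_b^\circ$ with $i\leq m$. It is an $m$-node by \eqref{shift}, so it is comparable with $d$. If $e\in B_b$, then $e<d$, which makes $e$ an $m$-node of $D^\circ$, against the choice of $d$. Thus $(A_b,B_b)$ is an $m$-pair.

Now suppose that $D^\circ$ has no $m$-node. Choose any $b$, and write $\{A_b,B_b\}=\{A,B\}$ with $z_{m+3}\in A^\circ$. Assume that neither $(A,B)$ nor $(B,A)$ is an $m$-pair. By \eqref{shift}, $A^\circ$ has an $m$-node $e\in B$, and $e\geq z_{m+2}$. Hence $z_{m+2}\in B^\circ$, and so $B^\circ$ has an $m$-node $e'\in A$. Both points lie in $A^\circ\cap B^\circ$, so they are comparable. The smaller one is an $m$-node of $A^\circ\cup B^\circ=D^\circ$, a contradiction.

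\smallskip
Put $\ell_1=0$ and $\ell_{n+1}=2\ell_n+4$.

\textbf{Claim (c).} If $(A,B)$ is a $j$-pair and $0\leq r\leq j-\ell_n$, then there are a set $S$, an upset $U\subseteq\up z_r$ and a surjective p-morphism $f\colon U\cap(A\cup B)\to P_{S,n}$ such that $f^{-1}[\dn q_n]=U\cap A$ and $f^{-1}[\dn p_n]=U\cap B$.

\emph{Proof of Claim (c).} Let $D=A\cap B$. For $n=1$, take $U=\up z_r\sm D$. For the step from $n$ to $n+1$, let $m=r+\ell_n$, so that $m+\ell_n+4\leq j$.

Suppose that $D$ has no $m$-node. Apply the induction hypothesis to the $m$-pair of Claim~(b), with the same $r$. We obtain $U$ and a map on $U\cap D$. Extend it by sending $U\cap(A\sm B)$ to $q_{n+1}$ and $U\cap(B\sm A)$ to $p_{n+1}$, and declare $n\notin S$. Condition \eqref{pm} holds because $\max A$ and $\max B$ are disjoint from $D$.

Suppose instead that $D$ has an $m$-node $c$. By \eqref{shift}, $c\geq z_{j-1}$. Let $d$ be the least $(j-3)$-node of $\dn c$. Since $d\in A^\circ\cap B$ and $(A,B)$ is a $j$-pair, some $w\in A^\circ\cap\up z_{j-3}$ is incomparable with $d$. By Claim~(a), $(\dn c,\dn w)$ is a $(j-3)$-pair. Apply the induction hypothesis to it, with $m$ in place of $r$. We obtain $U\subseteq\up z_m$ and a map on $U\cap(\dn c\cup\dn w)$.

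The points of $U\cap(D\sm\dn c)$ lie above $c$, hence outside $\dn w$; send them to $q_n$. Send $U\cap(B\sm A)$ to $p_{n+1}$ and the remaining points of $U\cap A$ to $q_{n+1}$, and declare $n\in S$. The preimages of $\dn p_n$, $\dn q_n$, $\dn p_{n+1}$ and $\dn q_{n+1}$ are the traces on $U$ of $\dn w$, $D$, $B$ and $A$, respectively. Condition \eqref{pm} follows, as $\max B$ is disjoint from $A$, and $\max A$ is disjoint from $B\cup\dn w$.

In both cases the image is an upset including the first $n$ levels, so the map is onto. This proves the claim.

\smallskip
Finally, take $j=\ell_n$ and $N=j+3$. Apply Claim~(a) to $c=z_{N-1}$; a suitable $w<z_N$ exists because the chain is bypassed. Then apply Claim~(c) with $r=0$. All points in the domain of $f$ lie below $z_N$, which is outside that domain. Sending the rest of $U$ to $\top$ therefore gives a p-morphism onto $Z_{S,n}$.
\end{proof}

\begin{Lemma}\label{tree}
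If a finite poset $F$ contains $T_{n+1}$, then $Z_{\emptyset,n}$ is a p-morphic image of an upset of $F$.
\end{Lemma}

\begin{proof}
Let $x_s$ be the point corresponding to the word $s$, and let $D_n=\dn\{x_s:|s|=n\}$. Distinct points $x_s,x_t$ with $|s|=|t|$ have no common upper bound in $D_n$. Suppose that a downset $D_i\subseteq D_n$ contains all $x_s$ with $|s|=i$, where $i\geq 1$. Let $A_i$ be the downset generated by those maximal points of $D_i$ that lie above some $x_{s0}$ with $|s|=i-1$, and let $B_i$ be generated by the other maximal points. Then $D_{i-1}=A_i\cap B_i$ contains all $x_s$ with $|s|=i-1$.

On the upset $\up x_\emptyset\sm D_0$, send $A_i\sm B_i$ to $q_i$, $B_i\sm A_i$ to $p_i$, and the points outside $D_n$ to $\top$. This map is onto and satisfies \eqref{pm}.
\end{proof}

We shall obtain bypassed chains from pairs of distinct points. A \emph{step} leads from $\langle v,u\rangle$ to $\langle v',u'\rangle$ if $v\leq v'$, $u\leq u'$, and
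\[
u\nleq v'\text{ and no common upper bound of $u$ and $v'$ lies strictly below $u'$},
\]
or if the same holds with the coordinates interchanged. In either case $v'\neq u'$. Steps arise as follows:
\begin{equation}\label{step}
\parbox{0.85\textwidth}{if $v'\in\up v\sm\up u$ belongs to a convex set $C$, and $u'$ is minimal in $C\cap\up u$, then a step leads from $\langle v,u\rangle$ to $\langle v',u'\rangle$.}
\end{equation}
A pair $\pi'$ is \emph{beyond} $\pi$ if it is reached from $\pi$ by finitely many steps, and each coordinate of $\pi'$ is greater than or equal to each coordinate of $\pi$.

\begin{Lemma}\label{beyond}
If each of the pairs $\pi_0,\dots,\pi_{2N}$ is beyond the preceding one, then the first coordinates $z_i$ of the pairs $\pi_{2i}$ form a bypassed chain.
\end{Lemma}

\begin{proof}
Consider a step as displayed above, and a point $e\geq v,u$ comparable with $v'$ and $u'$. From $u\nleq v'$ we get $v'<e$, and then $u'\leq e$. Now suppose that $e\in[z_{i+1},z_{i+2}]$ is a node of $[z_i,z_{i+3}]$. It lies above both coordinates of $\pi_{2i+1}$ and hence, step by step, above both coordinates of $\pi_{2i+5}$. But these are distinct points above $z_{i+2}\geq e$, a contradiction.
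\end{proof}

For local finiteness we use bounded bisimulations, as in \cite{She16,Alm26}.

\begin{Proposition}\label{tame}
If $\K$ excludes towers, then it is locally finite. Moreover, there are $k$ and $N$ such that no member of $\K_*$ contains $T_k$ or has a bypassed chain $z_0<\dots<z_N$.
\end{Proposition}

\begin{proof}
Lemmas~\ref{konig}, \ref{extract} and \ref{tree} give $k$ and $N$ that work for the finite members of $\K_*$. Let $F$ be one of them, and fix $g$ generators of $F^*$. Write $x\sim_0y$ if $x$ and $y$ belong to the same generators, and $x\sim_{j+1}y$ if $x\sim_jy$ and the cones of $x$ and $y$ meet the same $\sim_j$-classes. The $\sim_j$-classes are convex, and their number is bounded in terms of $g$ and $j$. No reducible pair lies in $\sim_0$, since collapsing it would place the generators in a proper subalgebra.

We claim that from distinct points $v\sim_{j+3}u$ we can reach a pair in $\sim_j$ whose first coordinate lies in $\up u$. We take at most three steps of the form \eqref{step}, each lowering the index of $\sim$ by one. Assuming $u\nleq v$, step to $\langle v',u'\rangle$ with $v'$ maximal in $\up v\sm\up u$. It now suffices to increase the first coordinate. If $v'\nleq u'$, step to a pair whose second coordinate is maximal in $\up u'\sm\up v'$. Unless we are done, we are now at a pair $\langle v',u''\rangle$ with $\up u''\sm\{u''\}\subseteq\up v'\sm\{v'\}$. As it is not reducible, some point strictly above $v'$ is outside $\up u''$, and a last step proves the claim.

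Applying the claim and then its mirror image, we pass from a pair in $\sim_{j+6}$ to a pair in $\sim_j$ beyond it. By Lemma~\ref{beyond}, $\sim_{12N}$ is the identity. So $|F|$ is bounded in terms of $g$, and $\K$ is locally finite by Lemma~\ref{facts}(iv).

By Lemma~\ref{facts}(v), $T_k$ does not occur in $\K$. Suppose that $z_0<\dots<z_N$ is bypassed in $X\in\K_*$. For $i\leq N-3$ and a finite quotient map $\rho$, consider the set of $e\in X$ such that $\rho(e)$ lies in $[\rho(z_{i+1}),\rho(z_{i+2})]$ and is comparable with $\rho(w)$ for all $w\in[z_i,z_{i+3}]$. These closed sets decrease as $\rho$ is refined, and have empty intersection. By compactness they are empty for all sufficiently fine $\rho$. So a finite quotient has a bypassed chain $\rho(z_0)<\dots<\rho(z_N)$, which is impossible.
\end{proof}

\section{Hereditary epimorphism surjectivity}

The next two lemmas show that, once towers are excluded, nested ladders are the only remaining obstruction.

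\begin{Lemma}\label{suff}
If $\K$ excludes towers and lacks the ES property, then every $\Lambda_n$ occurs in $\K$.
\end{Lemma}

\begin{proof}
Let $R$ be a $\K$-monic partition on $X\in\K_*$ other than the identity. By Proposition~\ref{tame}, $X$ contains no infinite binary tree and has no infinite bypassed chain. It follows that
\begin{equation}\label{directed}
\text{every nonempty $V\subseteq X$ has a point $v$ such that $V\cap\up v$ is directed.}
\end{equation}
Indeed, otherwise each point of $V$ lies below two points of $V$ with no common upper bound in $V$, and iteration produces a binary tree.

Call an interval $[a,b]$ \emph{active} if it includes the support of some non-identity correct partition $R'\subseteq R$ on $\up a$.

\smallskip
\textbf{Claim (a).} If $R'\subseteq R$ is a correct partition on a closed upset and $x\in J(R')$, then $J(R')\cap\up x$ includes an active interval.

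\emph{Proof of Claim (a).} By \eqref{directed}, we may assume that $I=J(R')\cap\up x$ is directed. We first find $a\in I$ such that the nodes of $I\cap\up a$ are cofinal in $I$. If there is none, then for each $z\in I$ there is $z^+>z$ in $I$ such that $\up z^+$ contains no node of $I\cap\up z$. Put $z_0=x$, $z_1=z_0^+$ and $z_2=z_1^+$. Given $z_i,z_{i+1},z_{i+2}$ with $z_{i+1}\geq z_i^+$, each point of $[z_{i+1},z_{i+2}]$ is incomparable with some $w\in I\cap\up z_i$. By compactness, finitely many $w$ suffice. Choose $z_{i+3}\in I$ above these and above $z_{i+2}^+$. This builds an infinite bypassed chain, so $a$ must exist.

By Lemma~\ref{monic}(ii), $\up a$ has two distinct $R'$-related points. Take a node $b$ of $I\cap\up a$ above both. Then $[a,b]$ is active, by Lemma~\ref{monic}(iii) and (iv). This proves the claim.

\smallskip
Call $[a,b]$ and $[a',b']$ \emph{independent} if $a\nleq b'$ and $a'\nleq b$. Active intervals exist by Claim~(a). Some active interval $I_0$ includes no two independent active intervals, for otherwise repeated splitting would give a binary tree of left endpoints. By Claim~(a), $J(R')$ is then directed whenever $R'$ is as in that claim and $J(R')\subseteq I_0$.

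\smallskip
\textbf{Claim (b).} Every active interval $[a,b]\subseteq I_0$ includes a chain $v_1<v_2<\cdots$ and active intervals $[a_i,b_i]$ such that, for all $i$,
\[
v_i<a_i,\qquad b_i<a_{i+1},\qquad v_{i+1}\nleq b_i,\qquad a_1\nleq v_i.
\]

\emph{Proof of Claim (b).} Let $R'$ witness that $[a,b]$ is active, and consider only steps between pairs in $R'$. Its classes are closed and convex. So by \eqref{step}, from any such pair $\langle v,u\rangle$ we can step to a pair whose first coordinate is a prescribed point of $\up v\sm\up u$, and symmetrically.

There is a pair $\langle v_0,u_0\rangle\in R'$ of distinct points from which no pair with first coordinate in $\up u_0$ can be reached in zero or more steps. Otherwise, by symmetry, every pair would have a pair beyond it, contrary to Lemma~\ref{beyond}. Let $\Sigma$ be the set of pairs reachable from $\langle v_0,u_0\rangle$. Then
\begin{equation}\label{cones}
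\up v\sm\up u=\up v\sm\up u_0\quad\text{for all }\langle v,u\rangle\in\Sigma,
\end{equation}
and $V=\up v_0\sm\up u_0$ is the set of first coordinates of $\Sigma$. Replacing $\langle v_0,u_0\rangle$ by a suitable member of $\Sigma$, we may assume by \eqref{directed} and \eqref{cones} that $V$ is directed. Let $m=\sup V\leq b$.

Suppose that $m\in V$, and take $\langle m,u\rangle\in\Sigma$. By \eqref{cones}, $\up m\sm\{m\}\subseteq\up u'$ whenever $\langle m,u'\rangle\in\Sigma$. In particular $m\nleq u$, since $R'$ contains no reducible pair. Moreover, $\langle m,u'\rangle\in\Sigma$ for every $u'\in\up u\sm\up m$. Let $c$ be the supremum of a maximal chain in $\up u\sm\up m$. Then $c\neq m$, the two points are related, and $\up m\sm\{m\}\subseteq\up c$. Either $c>m$, or $c$ is maximal in $\up u\sm\up m$. In both cases $m,c$ is a reducible pair, a contradiction.

Thus $m\in\up u_0$. By \eqref{cones}, both coordinates of every pair in $\Sigma$ lie below $m$. The reflexive symmetric closure of $\Sigma$ is a bisimulation on $\up a$, so it extends to a correct partition $R''\subseteq R'$ with support in $[a,m]$. The set $J=J(R'')$ is directed and includes $V\cup\{u_0\}$. It omits $m$, as it has no maximal element.

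Put $v_1=v_0$, and use Claim~(a) to choose an active $[a_1,b_1]\subseteq J$ with $a_1\geq u_0,v_1$. Given $[a_i,b_i]\subseteq J$, we have $b_i<m$, so some $v_{i+1}\in V$ above $v_i$ is not below $b_i$. Choose an active $[a_{i+1},b_{i+1}]\subseteq J$ with $a_{i+1}\geq b_i,v_{i+1}$. Since $V$ is disjoint from $\up u_0$, this proves the claim.

\smallskip
In Claim~(b), any finite bounded subposets $M_i\subseteq[a_i,b_i]$, for $i\leq n$, together with $v_1,\dots,v_n$, form a copy of $L(M_1,\dots,M_n)$. By induction on $k$, every active interval in $I_0$ contains $\Lambda_{n,k}$.
\end{proof}

\begin{Lemma}\label{nec}
If $\K$ excludes towers and every $\Lambda_n$ occurs in $\K$, then some subvariety of $\K$ lacks the ES property.
\end{Lemma}

\begin{proof}
\emph{The subvariety.} Let $\K_k$ be generated by the finite members of $\K$ whose duals do not contain $T_k$. This generating class is closed under homomorphic images, finite products and, since trees lift, subalgebras. As $\K$ is locally finite, it is the class of all finite members of $\K_k$. So $T_k$ does not occur in $\K_k$.

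The variety $\K_0$ is trivial, and $\K_k=\K$ for large $k$ by Proposition~\ref{tame}. Choose $k$ and $N$ such that every $\Lambda_n$ occurs in $\mathsf V=\K_{k+1}$, while $\Lambda_N$ does not occur in $\K_k$. Passing to a finite quotient and lifting, we see that
\begin{equation}\label{ladtree}
\text{every member of $\mathsf V_*$ that contains $\Lambda_N$ contains $T_k$.}
\end{equation}

\emph{An infinite nested ladder.} Order the finite words over $\NN$ lexicographically, each word preceding its extensions. Let $\Omega$ be the set of pairs $(s,t)$ of words such that $t$ extends $s$, possibly with $t=s$. We call $t$ the \emph{time} of $(s,t)$. Let $C_s$ consist of the pairs with first coordinate $s$, and $\Omega_s$ of those whose first coordinate extends $s$. Thus $\Omega_s$ is the disjoint union of $C_s$ and the sets $\Omega_{sj}$, $j\in\NN$. The strict order of $\Omega$ consists of exactly the following relations, for all $s$:
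\[
(s,t)<(s,t')\text{ if }t<t',\qquad
\Omega_{si}<\Omega_{sj}\text{ if }i<j,\qquad
(s,t)<\Omega_{sj}\text{ if }t<sj.
\]
Each $\Omega_s$ has least element $(s,s)$ and, by induction, contains every nested ladder. Conversely, every finite subset of $\Omega_s$ embeds in a nested ladder. To see this, list its points in $C_s$ and its nonempty traces on the $\Omega_{sj}$ in order of time. Send the $l$-th item to $v_l$ or, inductively, into $M_l$.

Time is strictly monotone, so the points of time $t$ form a finite antichain $\Omega^t$. If $t<t'$, every point $(s,t)$ lies below a point of time $t'$: take $(s,t')$ if $t'$ extends $s$, and $(t',t')$ otherwise.

\emph{The algebras.} For a finite poset $F$, the upsets $F\sm\dn p$ are meet-prime in $F^*$. By the compactness theorem, there is therefore $B\in\mathsf V$ generated by meet-prime elements $e_p\neq1$, for $p\in\Omega$, such that $e_q\leq e_p$ if and only if $p\leq q$. Identifying $p$ with the prime filter $B\sm\dn e_p$, we regard $\Omega$ as a subposet of $X=B_*$. The sets $\dn p$ are then clopen, and their complements generate $X^*$.

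Let $D_t=\dn\Omega^t$, computed in $X$. For $t<t'$ we have $D_t\subseteq D_{t'}=\dn(D_{t'}\sm D_t)$. Hence the complements of the $D_t$, together with $\emptyset$ and $X$, form a linearly ordered subalgebra $A$ of $X^*$. It is proper, since $\Omega$ is not a chain. We show that its inclusion is an epimorphism in $\mathsf V$.

\emph{The inclusion is epic.} Let $Y\in\mathsf V_*$, and let $f,g\colon Y\to X$ be Esakia morphisms such that $f^{-1}[D_t]=g^{-1}[D_t]=:E_t$ for all $t$. Both send $\max E_t$ into $\Omega^t$. If they agree on every $\max E_t$, then $f^{-1}[\dn p]=g^{-1}[\dn p]$ for all $p\in\Omega$, whence $f=g$.

Suppose then that $y\in\max E_t$, $f(y)=(s,t)$ and $g(y)=(s',t)$, with $s\neq s'$. By symmetry, assume that $s'$ extends $si$. Let $r$ be the word $s$ followed by $i+1$. Both $(s,r)$ and $a=(r,r)$ lie above $f(y)$, so there are $y_1,y_2\in\max E_r$ above $y$ with $f(y_1)=(s,r)$ and $f(y_2)=a$. The only point of time $r$ above $g(y)$ is $a$, so $g(y_1)=a$.

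Take a copy of $\Lambda_N$ in $\Omega_r$, with top $b$ of time $t'$. The interval $[a,b]$ of $X$ belongs to $\mathsf V_*$, as sending $\up a\sm\dn b$ to $b$ gives an Esakia morphism from $\up a$ onto it. By \eqref{ladtree}, it contains $T_k$. Lift this tree along $g$ into $\up y_1$, and along $f$ into $\up y_2$. Both lifts lie in $E_{t'}$.

If a point of one lift were comparable with a point of the other, then some $w\in\max E_{t'}$ would lie above $y_1$ and $y_2$. Then $f(w)$ would be a point of time $t'$ above $(s,r)$ and $a$. But $t'$ extends $r$, so the only point of time $t'$ above $(s,r)$ is $(s,t')$, which is not above $a$. Consequently $y$ and the two lifts form a copy of $T_{k+1}$ in $Y$. This is impossible in $\mathsf V$.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
The following conditions are equivalent for every variety $\K$ of Heyting algebras:
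\begin{enumerate}[\normalfont(i)]
\item Every subvariety of $\K$ has the ES property.
\item $\K$ excludes towers, and some nested ladder does not occur in $\K$.
\item There is $n$ such that $\K$ contains none of the finitely many algebras $Z_{S,n}^*$, and $\Lambda_n$ does not occur in $\K$.
\end{enumerate}
Moreover, these conditions imply that $\K$ is locally finite.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Theorem~\ref{two}, applied to $\K\cap\W_2$, shows that $\K$ excludes towers. Now use Lemma~\ref{nec}.

(ii)$\Rightarrow$(i): Condition (ii) passes to subvarieties, so Lemma~\ref{suff} applies.

The equivalence of (ii) and (iii) follows from Lemma~\ref{konig}, and the last assertion from Proposition~\ref{tame}.
\end{proof}

\begin{Corollary}\label{width}
A variety of finite width has the hereditary ES property if and only if it excludes towers. A variety of width at most two has the ES property if and only if it excludes towers. In that case it is locally finite, and all its subvarieties have the ES property.
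\end{Corollary}

\begin{proof}
Nested ladders have unbounded width. Apply Theorems~\ref{main} and~\ref{two}.
\end{proof}

Varieties of finite depth plainly satisfy (iii), so we recover \cite[Thm.~5.3]{BMR17}. In a cone of a member of $\mathsf{KG}_*$, no point is incomparable with three others \cite[Cor.~7.4]{MW20}. Hence, if $Z_S\in\mathsf{KG}_*$, then $S\sm\{1\}$ contains no two consecutive numbers. Thus Corollary~\ref{width} specializes to \cite[Thm.~9.4]{MW20}.

\begin{Remark}\label{indep}
The two conditions in (ii) are independent. On the one hand, $\Lambda_2$ does not occur in $\W_2$. On the other hand, the variety generated by all $\Lambda_n^*$ excludes towers.

To see this, let $\mathcal L$ be the class of posets built from singletons by the operation $L$. Cones in members of $\mathcal L$ are linear sums of members of $\mathcal L$. Let $Z$ be the cone of $q_1$ in $Z_{S,5}$, whose only nodes are $q_1$ and $\top$. By Jankov's lemma \cite[Ch.~9]{CZ97}, a finite rooted poset belonging to the dual of a variety generated by finite algebras is a p-morphic image of a cone in the dual of a generator. So it suffices to show that no such linear sum admits a p-morphism $f$ onto $Z$.

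Take a smallest counterexample. Since nodes map to nodes, it is a single ladder $L(M_1,\dots,M_r)$. One of $p_2,q_2$ has a preimage outside the chain $v_1<\dots<v_r$, so $q_3$ has a maximal preimage $x$ in some $M_i$. As $q_3$ has two covers, $x$ is not the top of $M_i$. That top is a node of $\up x$, so it maps to $\top$. By minimality, the bottom $e$ of $M_i$ does not map to $q_1$, so $f(e)$ lies in level $2$ or $3$. A preimage of the other point of that level is incomparable with $e$, and hence is some $v_l$ with $l>i$. But then $f[\up v_l]$ is a chain that includes level $5$, a contradiction.
\end{Remark}

\section{A variety of width three}

The bound two in Corollary~\ref{width} is optimal.

\begin{Theorem}\label{three}
There is a variety of width three that has the ES property, but has a subvariety without it.
\end{Theorem}

\begin{proof}
Call a point $x$ \emph{thin} if each point of $\up x$ is incomparable with at most one point of $\up x$. In that case, any two incomparable points of $\up x$ have the same strict upper bounds, so they form a reducible pair. By \cite[Thm.~7.3]{MW20}, there is a formula $\delta$ that is refutable exactly at the points that are not thin. Let $\delta'$ be a copy of $\delta$ in fresh variables, and let $x,y$ be further variables. The subvariety $\K$ of $\W_3$ axiomatized by
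\[
(x\to(y\lor\delta))\lor(y\to(x\lor\delta'))
\]
consists of the algebras in whose duals the non-thin points of each cone form a chain. As $Z_\emptyset\in\K_*$, the variety $\K\cap\W_2$ lacks the ES property.

Suppose that $R$ is a non-identity $\K$-monic partition on $X\in\K_*$. By Lemma~\ref{monic}(ii) and (iv), $J(R)\cap\up x$ is not a chain for any $x\in J(R)$. So $J(R)$ contains a thin point, and we may assume that $X$ is its cone. Related points are then comparable. Choose related points $v_0<u_0$.

Given related $v_i<u_i$, Lemma~\ref{monic}(iv) shows that every $e$ with $v_i<e\leq u_i$ is incomparable with some $e'>v_i$. If $e<u_i$, then $e'<u_i$, so $e$ and $e'$ are related, which is impossible. Hence $u_i$ covers $v_i$, and is incomparable with some $v_{i+1}>v_i$. Thus
\begin{equation}\label{thin}
\up v_i=\{v_i,v_{i+1}\}\cup\up u_i.
\end{equation}
The point $v_{i+1}$ is related to some $u_{i+1}>u_i$, and then $v_{i+1}<u_{i+1}$. The resulting increasing sequences $(v_i)$ and $(u_i)$ have the same supremum $m$, because $u_i<v_{i+2}$.

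Let $c_i=\langle v_i,u_i\rangle$, and let $Y$ be the closed subspace of $X\times X$ consisting of the $c_i$ and the diagonal $\{\langle x,x\rangle:x\geq u_0\}$. Order $Y$ so that the diagonal is an upset isomorphic to $\up u_0$, and
\[
\up c_i=\{c_j:j\geq i\}\cup\{\langle x,x\rangle:x\geq u_i\}.
\]
Cones of $Y$ are closed. If $C\subseteq Y$ is clopen, then $\dn C$ has clopen trace on the diagonal. It contains all $c_i$ if $\langle m,m\rangle\in\dn C$, and only finitely many otherwise. So $\dn C$ is clopen, and $Y$ is an Esakia space. It belongs to $\K_*$, since it has width at most three and its non-thin points lie in the chain of the $c_i$. By \eqref{thin}, the two projections $Y\to X$ are Esakia morphisms. They are distinct and pointwise related, a contradiction.
\end{proof}

\section{Decision problems}

\begin{Theorem}\label{dec}
It is decidable whether the variety axiomatized by a given formula excludes towers. Consequently, the hereditary ES property is decidable for finitely axiomatized varieties of finite width, and the ES property is decidable for finitely axiomatized subvarieties of $\W_2$.
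\end{Theorem}

\begin{proof}
Code $Z_{S,n}$ by the characteristic word of $S\cap\{1,\dots,n-1\}$. A refutation of $\varphi$ in $Z_{S,n}$ assigns a set of subformulas to each point, with $\varphi$ missing somewhere, subject to conditions involving only a point and its covers. For $i<n$, the covers of $p_i$ and $q_i$ lie in level $i+1$ and depend only on whether $i\in S$. So we can construct a finite automaton that accepts the codes of the posets refuting $\varphi$. By Lemma~\ref{konig}, towers are excluded exactly when the complementary regular language, which is closed under prefixes, is finite. This is decidable. Now apply Corollary~\ref{width}.
\end{proof}

For the undecidability result we need a supply of large varieties with the ES property.

\begin{Lemma}\label{neg}
A variety axiomatized by a formula of the form $\chi(\neg x_1,\dots,\neg x_n)$ has the ES property.
\end{Lemma}

\begin{proof}
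Let $\K$ be such a variety, and suppose that $R$ is a non-identity $\K$-monic partition on $X\in\K_*$. Since the variety of all Heyting algebras has the ES property \cite{Mak00}, there are distinct, pointwise related Esakia morphisms $f,g\colon Y\to X$. We may assume that the images of $f^*$ and $g^*$ generate $Y^*$. It suffices to show that $Y\in\K_*$.

By Lemma~\ref{monic}(i), distinct maximal points of $X$ are unrelated, so $f$ and $g$ agree on $\max Y$. A point of $\max Y$ is a homomorphism from $Y^*$ to the two-element algebra, so it is determined by its images under $f$ and $g$. Hence $f$ is injective on the closed set $\max Y$.

Given $U\in Y^*$, there is therefore a clopen $C\subseteq X$ such that $U$ and $f^{-1}[C]$ have the same trace on $\max Y$. Replacing $C$ by $X\sm\dn(X\sm C)$, we may take $C\in X^*$. Then $\neg U=f^*(\neg C)$. Thus every negated element of $Y^*$ is the image of a negated element of $X^*$, and $Y^*$ satisfies the axiom.
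\end{proof}

We use Shehtman's theorem \cite{She78} that some formula $\varphi$, containing neither $0$ nor negation, axiomatizes an undecidable intermediate logic. The reduction follows the general scheme of Chagrov \cite[Ch.~17]{CZ97}: the variety constructed collapses to a well-behaved one exactly when a given formula is derivable.

\begin{Theorem}\label{undec}
It is undecidable whether the variety of Heyting algebras axiomatized by a given formula has the ES property.
\end{Theorem}

\begin{proof}
Fix $\varphi$ as above, and let $\psi(a_1,\dots,a_n)$ be any formula. We assume that the variables of $\varphi$, the $a_i$, and the variables $r,x_i,y_i$ below are all distinct.

Put $\varepsilon=\neg r\lor\neg\neg r$. For a formula $\chi$, let $\chi^\varepsilon$ result from replacing each variable $x$ by $x\lor\varepsilon$, and $0$ by $\varepsilon$. Under a valuation, $\chi^\varepsilon$ evaluates $\chi$ in the Heyting algebra $[\varepsilon,1]$, whose dual is the clopen downset of points refuting $\varepsilon$. Define
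\[
\beta=\psi^\varepsilon(\neg a_1,\dots,\neg a_n),\qquad
\gamma=\bigvee_{i=1}^{n+3}\neg\Big(y_i\land\bigwedge_{j\neq i}\neg y_j\Big).
\]
A point refuting $\gamma$ lies below at least $n+3$ maximal points. Let $\K$ be axiomatized by
\begin{gather}
(\varphi^\varepsilon\to\beta)\to\beta,\label{ax1}\\
\bigvee_{i=1}^{3}\Big(x_i\to\Big(\beta\lor\gamma\lor\bigvee_{j\neq i}x_j\Big)\Big).\label{ax2}
\end{gather}
Axiom \eqref{ax2} says that, under every valuation, the points refuting $\beta\lor\gamma$ form a poset of width at most two. We show that $\K$ has the ES property if and only if $\psi$ belongs to the logic axiomatized by $\varphi$.

Suppose that it does. Then $\beta$ is valid in $\K$. Otherwise, passing to the cone of a maximal refuting point, we obtain a rooted member of $\K_*$ and a valuation under which only the root refutes $\beta$. By \eqref{ax1}, $\varphi^\varepsilon$ holds at the root for all values of the variables of $\varphi$. So $[\varepsilon,1]$ validates $\varphi$, and hence $\psi$, contradicting the failure of $\beta$. Conversely, $\beta$ implies both axioms. Thus $\K$ is axiomatized by $\beta$, and has the ES property by Lemma~\ref{neg}.

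Now suppose that it does not. Some subdirectly irreducible algebra validates $\varphi$ and refutes $\psi$. Its dual $X_0$ has an isolated root $o$. Fix a valuation refuting $\psi$ at $o$, and let $F_i\subseteq X_0$ be the set of points refuting $a_i$. Let $Z=Z_\NN$, and identify its top with $o$. Let $X$ be the topological sum of $Z$, $X_0\sm\{o\}$ and new points $t_1,\dots,t_{n+3}$. Place $Z$ below all other points, and make the $t_i$ maximal, with
\[
\dn t_i\sm\{t_i\}=\begin{cases}
Z\cup F_i&\text{if }i\leq n,\\
Z\cup X_0&\text{if }i=n+1,n+2,\\
Z&\text{if }i=n+3.
\end{cases}
\]
Then $X$ is an Esakia space whose maximal points are exactly the $t_i$.

To see that $X\in\K_*$, consider any valuation. Only points of $Z$ can refute $\gamma$, so \eqref{ax2} holds. Maximal points satisfy $\varepsilon$, so the points of $\up o$ refuting $\varepsilon$ form a clopen downset of $X_0$. The algebra of this downset is isomorphic to a principal filter of $X_0^*$, and therefore validates the $0$-free formula $\varphi$. Thus $\varphi^\varepsilon$ holds throughout $\up o$. Moreover, collapsing $Z$ to $o$ is an Esakia morphism, and the values of negated variables are unions of its fibres. So all points of $Z$ agree on $\beta$. Hence every point refuting $\beta$ lies below a point of $\up o$ refuting $\beta$, and \eqref{ax1} holds.

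Now give $r$ the value $\{t_{n+1}\}$ and $y_i$ the value $\{t_i\}$. Give $a_i$ the value $\{t_i\}$ if $F_i\neq\emptyset$, and $\emptyset$ otherwise. In $\up o$, the formula $\varepsilon$ fails exactly on $X_0$, and $\neg a_i\lor\varepsilon$ fails exactly on $F_i$. So $o$ refutes $\beta$, and $\beta\lor\gamma$ fails exactly on $Z$.

Extend $R_\NN$ by the identity to a correct partition $R$ on $X$. Let $f,g\colon Y\to X$ be pointwise related Esakia morphisms with $Y\in\K_*$. They agree outside the clopen downset $E=f^{-1}[Z]=g^{-1}[Z]$. Pulling the last valuation back along $f$, we see from \eqref{ax2} that $E$ has width at most two. By Lemma~\ref{infS}, the Esakia morphisms $f,g\colon E\to Z$ agree as well. So $R$ is $\K$-monic, and $\K$ lacks the ES property.
\end{proof}

We do not know whether the hereditary ES property is decidable without a bound on the width. By Theorems~\ref{main} and~\ref{dec}, this amounts to deciding whether every nested ladder occurs in a given finitely axiomatized variety that excludes towers.

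\end{document}
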